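\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{con}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ex}{\mathtt{ex}}
\newcommand{\id}{\mathit{id}}
\newcommand{\ax}[1]{\textup{\texttt{#1}}}
\newcommand{\COen}{\mathbf{CO}_{\mathbf{en}}}
\newcommand{\COex}{\mathbf{CO}_{\mathbf{ex}}}
\newcommand{\step}[1]{\par\smallskip\noindent\textsc{[#1]}\ }

\title{A short proof of the equivalence of the\\
monoid-like definitions of cyclic operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Obradovi\'c gave two definitions of constant-free cyclic operad inside the
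category of species, one ``entries-only'' and one ``exchangeable-output'', and
proved that the resulting categories are equivalent. We give a short,
self-contained proof. An operad multiplication on the derivative of a species is
a product on the species itself that depends on a choice of root. The cyclic
axioms say that this choice does not matter and that the product is commutative.
Once the root is erased, the two definitions describe the same operation. We also
prove Lamarche's descent theorem, which the original argument quotes.
\end{abstract}

\section*{Introduction}

For Getzler and Kapranov \cite{GK95}, a cyclic operad is an operad in which the
output of an operation can trade places with an input. This is the
\emph{exchangeable-output} point of view. In the \emph{entries-only} point of
view, found in Hinich and Vaintrob \cite{HV02} and in Markl \cite{Mar16}, an
operation has a finite set of entries, all on the same footing.

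Starting from Fiore's description of operads \cite{F14}, Obradovi\'c \cite{O17}
expressed both notions through the product and the derivative $\partial$ of
Joyal's species \cite{J81}. (These operations also underlie Trimble's notes
\cite{T} on cyclic operads.) Her main theorem \cite[Section 4.2]{O17} says that,
in the absence of constants, the two \emph{algebraic} definitions so obtained
give equivalent categories. Her proof quotes a descent theorem of Lamarche from a
private communication. It then differentiates the entries-only axioms, splits
them by the Leibniz rule, checks the two directions with eight commutative
diagrams, and finally computes both round trips. The same paper compares the
definitions in components as well, using a quotient species on which composition
is defined in four cases. That comparison is categorified by Curien and
Obradovi\'c \cite{CO20}, and coloured versions of the componential definitions
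are compared by Drummond-Cole and Hackney \cite[Section 4]{DH21}.

In this paper we reprove the main theorem of \cite{O17}, with the same hypotheses
and the same functor (Theorem \ref{main}). An entries-only multiplication on a
species $S$ is a product $fg$, defined when $f$ and $g$ share exactly one entry.
An operad multiplication on $\partial S$ is a product $f\cdot_r g$, defined for
the same pairs and taking values in the same set, which depends in addition on an
unshared entry $r$ of $f$, the \emph{root}. Table 1 shows what the axioms become.
The first row allows us to erase the root, and the other rows then match. No
axiom has to be differentiated, no cases arise from the position of the root, and
the two translations are mutually inverse by construction.

\begin{center}
\begin{tabular}{lcc}
\toprule
 & \textsc{Exchangeable-output} & \textsc{Entries-only}\\
\midrule
\ax{(D3)} & $f\cdot_r g=f\cdot_s g$ & \\
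\ax{(D4)} & $f\cdot_r g=g\cdot_s f$ & $fg=gf$\\
\ax{(D0)} & $1_{xy}=1_{yx}$ & $1_{xy}=1_{yx}$\\
\textsc{associativity} & $(f\cdot_r g)\cdot_r h=f\cdot_r(g\cdot_a h)$
  & $(fg)h=f(gh)$\\
\textsc{unit} & $1_{xa}\cdot_x f=f[x/a]$ & $1_{xa}f=f[x/a]$\\
\bottomrule
\end{tabular}

\smallskip
{\small Table 1. The axioms with and without a root}
\end{center}

Several ingredients are borrowed. The bracket notation that we use for
derivatives is the name abstraction of Gabbay and Pitts \cite{GP02}, and binders
for entries already appear in the $\mu$-syntax of \cite{CO17}. The statement of
Lemma \ref{descent} is Lamarche's. The change-of-root maps in its proof come from
\cite{O17}, as does the derivation of commutativity from the unit in Lemma
\ref{en}. No result of these works is assumed.

Section 1 sets up the notation for species. Sections 2 and 3 recall the algebraic
definitions of operads and cyclic operads and rewrite them in that notation.
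Section 4 proves the descent theorem and the equivalence.

\paragraph{Notation and conventions.}
We write $X+a$ for $X\cup\{a\}$ when $a\notin X$, and $A-a$ for
$A\setminus\{a\}$ when $a\in A$. The axioms taken from \cite{O17} keep their
names. Those involving only multiplications and units are written on elements,
whose underlying sets are then assumed to be pairwise disjoint.

\section{Species of structures}

\subsection{Products and derivatives}

A \emph{species} is a functor $P:\mathbf{Bij}^{op}\to\mathbf{Set}$, where
$\mathbf{Bij}$ is the groupoid of finite sets. Morphisms of species are natural
transformations. We call $f\in P(A)$ a \emph{$P$-structure} with set of
\emph{entries} $A$. For $a\in A$ and $b\notin A-a$, we write $f[b/a]$ for the
result of renaming $a$ to $b$. A construction is \emph{equivariant} if it
commutes with bijective renamings of all the entries involved.

The species $E_n$ has the single structure $X$ on each $n$-element set $X$, and
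no others. A $(P\cdot Q)$-structure on $X$ is a pair
$(f,g)\in P(X_1)\times Q(X_2)$, where $X$ is the disjoint union of $X_1$ and
$X_2$. The derivative is $\partial P(X)=P(X+\ast_X)$, for a chosen element
$\ast_X\notin X$. The automorphism $\ex=\ex_P$ of $\partial\partial P$ swaps the
two added elements $\ast_X$ and $\ast_{X+\ast_X}$. The Leibniz isomorphism
$\varphi:\partial(P\cdot Q)\to\partial P\cdot Q+P\cdot\partial Q$ turns the added
element of a pair into the added element of the factor in which it lies. For a
morphism $\mu:P\cdot Q\to R$, we denote the two components of
$\partial\mu\circ\varphi^{-1}$ by
\[
\mu_L:\partial P\cdot Q\to\partial R
\qquad\text{and}\qquad
\mu_R:P\cdot\partial Q\to\partial R .
\]

For $f\in P(X+a)$, put
\[
\br a f=f[\ast_X/a]\ \in\ \partial P(X).
\]
Since $\partial P$ is a species, brackets can be iterated.

\begin{lem}\label{brackets}
Brackets have the following properties.
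\begin{itemize}
\item[a)] The map $\br a:P(X+a)\to\partial P(X)$ is bijective and equivariant. In
particular, $\br a f=\br b(f[b/a])$.
\item[b)] $\partial\theta(\br a f)=\br a\theta(f)$ for every morphism
$\theta:P\to Q$.
\item[c)] $\ex(\br b\br a f)=\br a\br b f$.
\item[d)] $\mu_L(\br a f,g)=\br a\mu(f,g)$ if $a$ is an entry of $f$, and
$\mu_R(f,\br a g)=\br a\mu(f,g)$ if $a$ is an entry of $g$.
\end{itemize}
\end{lem}

\begin{proof}
Part a) is the functoriality of $P$, and b) is the naturality of $\theta$. If
$f\in P(X+a+b)$, then $\br b\br a f$ is $f$ with $b$ renamed to $\ast_X$ and $a$
to $\ast_{X+\ast_X}$, which gives c). By definition, $\varphi$ sends $\br a(f,g)$
to $(\br a f,g)$ or to $(f,\br a g)$, so d) follows from b).
\end{proof}

\begin{con}
We use Lemma \ref{brackets} without further mention. By part a), every structure
of an iterated derivative can be written with brackets over any distinct fresh
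letters, and equal brackets can be cancelled from the two sides of an equation.
The substitutions that we make in the axioms therefore lose no generality.
\end{con}

\subsection{Rooted and unrooted products}

Let $S$ be a species. We say that $f\in S(A)$ and $g\in S(B)$ \emph{meet at $a$}
if $A\cap B=\{a\}$. A \emph{chain} is a triple $(f,g,h)$ in which $f$ meets $g$,
$g$ meets $h$, and $f$ and $h$ have no common entry. The two meeting points of a
chain are always called $a$ and $b$, in this order.

\begin{definition}
A \emph{product} on $S$ assigns equivariantly a structure
$fg\in S((A\cup B)-a)$ to all $f\in S(A)$ and $g\in S(B)$ meeting at $a$. A
\emph{rooted product} assigns equivariantly a structure
$f\cdot_r g\in S((A\cup B)-a)$ to all such $f,g$ and all $r\in A-a$. A
\emph{family of units} is an equivariant family $1_{xy}\in S(\{x,y\})$, indexed
by ordered pairs with $x\neq y$. It is \emph{symmetric} if $1_{xy}=1_{yx}$.
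\end{definition}

\begin{lem}\label{data}
Let $T=\partial S$. Each of the following formulas defines a bijection:
\[
\begin{array}{lcll}
\rho:\partial S\cdot\partial S\to S &\leftrightarrow& \text{products,}
  & \rho(\br a f,\br a g)=fg,\\[2pt]
\nu:\partial T\cdot T\to T &\leftrightarrow& \text{rooted products,}
  & \nu(\br a\br r f,\br a g)=\br r(f\cdot_r g),\\[2pt]
\eta_2:E_2\to S &\leftrightarrow& \text{symmetric families of units,}
  & \eta_2(\{x,y\})=1_{xy},\\[2pt]
\eta_1:E_1\to T &\leftrightarrow& \text{families of units,}
  & \eta_1(\{y\})=\br x 1_{xy}.
\end{array}
\]
Given such data on $S$ and $S'$, a morphism $\theta:S\to S'$ preserves the
products, rooted products or units if and only if $\theta$ (in rows one and
three) or $\partial\theta$ (in rows two and four) commutes with the corresponding
morphisms.
\end{lem}

\begin{proof}
Once the bracketed letters are chosen, every argument of the morphism has the
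displayed form in exactly one way. Each formula thus determines either side from
the other. Equivariance in the bracketed letters says that the morphism does not
depend on their choice, and equivariance in the other entries says that it is
natural. The last claim follows from Lemma \ref{brackets}\,b).
\end{proof}

Let $e$ be the only $\partial E_1$-structure. Since $e=\br y\{y\}$ for every $y$,
the fourth row gives
\begin{equation}\label{unit}
\partial\eta_1(e)=\br y\br x 1_{xy}\qquad\text{for all }x\neq y.
\end{equation}

\section{Symmetric operads}

We recall Fiore's definition, in the unital form of \cite[Section 2.2]{O17}.

\begin{definition}[\textsc{algebraic}]
An \emph{operad} is a species $T$ with morphisms $\nu:\partial T\cdot T\to T$ and
$\eta_1:E_1\to T$ such that
\begin{gather*}
\nu(\nu_L(p,u),v)=\nu(\nu_L(\ex\,p,v),u),\qquad
\nu(\nu_R(q,q'),v)=\nu(q,\nu(q',v)),\tag*{\ax{[OA1]}}\\
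\nu(\partial\eta_1(e),u)=u,\qquad
\nu(q,\eta_1(\{x\}))=q[x/\ast_X].\tag*{\ax{[OA2]}}
\end{gather*}
Here $p$ is a $\partial\partial T$-structure, $q\in\partial T(X)$ and $q'$ are
$\partial T$-structures, and $u,v$ are $T$-structures.
\end{definition}

The two equations of \ax{[OA1]} are the first two components of the pre-Lie law
$\nu_2\circ\beta=\nu_1$ of \cite{O17}, whose third component repeats the second.
The right-hand sides of \ax{[OA2]} spell out the two unitors.

\begin{lem}\label{op}
Let $T=\partial S$. Under Lemma \ref{data}, the four equations above are
respectively equivalent to
\begin{align*}
(g\cdot_r f)\cdot_r h&=(g\cdot_r h)\cdot_r f,\tag*{\ax{(PA)}}\\
(f\cdot_r g)\cdot_r h&=f\cdot_r(g\cdot_a h),\tag*{\ax{(SA)}}\\
1_{xa}\cdot_x f&=f[x/a],\tag*{\ax{(LU)}}\\
f\cdot_r 1_{ax}&=f[x/a].\tag*{\ax{(RU)}}
\end{align*}
In the first two laws $(f,g,h)$ is any chain. In the last two, $a$ is an entry of
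$f$ and $x$ is not. Throughout, $r$ is any unshared entry of the leftmost factor.
\end{lem}

\begin{proof}
Take $p=\br b\br a\br r g$, $u=\br a f$ and $v=\br b h$. Then
$\nu_L(p,u)=\br b\br r(g\cdot_r f)$ and
$\nu_L(\ex\,p,v)=\br a\br r(g\cdot_r h)$, so the first equation is \ax{(PA)} with
$\br r$ applied to both sides.

Take $q=\br a\br r f$, $q'=\br b\br a g$ and $v=\br b h$. Then
$\nu_R(q,q')=\br b\br r(f\cdot_r g)$ and $\nu(q',v)=\br a(g\cdot_a h)$, so the
second equation is \ax{(SA)} with $\br r$ applied to both sides.

For $u=\br a f$, by \eqref{unit}, the third equation reads
$\br x(1_{xa}\cdot_x f)=\br x(f[x/a])$. For $q=\br a\br r f$, since
$\eta_1(\{x\})=\br a1_{ax}$, the fourth reads
$\br r(f\cdot_r1_{ax})=\br r(f[x/a])$.
\end{proof}

\section{Cyclic operads}

The next two definitions are those of \cite[Sections 3.1.2 and 3.2.2]{O17}. As in
that paper, all cyclic operads are constant-free.

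\subsection{The entries-only definition}

\begin{definition}[\textsc{entries-only, algebraic}]\label{defen}
A \emph{cyclic operad} is a species $S$, with $S(X)=\emptyset$ for $|X|\leq1$,
together with morphisms $\rho:\partial S\cdot\partial S\to S$ and
$\eta_2:E_2\to S$ subject to two axioms.

\smallskip\noindent
\ax{(CA1)} For a $\partial\partial S$-structure $p$, with $\bar p=\ex\,p$, and
$\partial S$-structures $u,v$,
\begin{align*}
\rho(\rho_L(p,u),v)&=\rho(\rho_L(\bar p,v),u), &
\rho(\rho_R(u,p),v)&=\rho(u,\rho_L(\bar p,v)),\\
\rho(v,\rho_L(p,u))&=\rho(u,\rho_L(\bar p,v)), &
\rho(v,\rho_R(u,p))&=\rho(u,\rho_R(v,\bar p)),\\
\rho(\rho_L(p,u),v)&=\rho(u,\rho_R(v,\bar p)), &
\rho(\rho_R(u,p),v)&=\rho(\rho_R(v,\bar p),u).
\end{align*}
\ax{(CA2)} $\rho(\partial\eta_2(\{x,\ast_{\{x\}}\}),u)=u[x/\ast_X]$ for
$u\in\partial S(X)$ and $x\notin X$.
\end{definition}

Read row by row, the equations of \ax{(CA1)} are the six components of the law
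$\rho_2\circ\gamma=\rho_1$ of \cite{O17}.

\begin{lem}\label{en}
Under Lemma \ref{data}, the axioms \ax{(CA1)} and \ax{(CA2)} together are
equivalent to
\[
\ax{(CO)}\ \ fg=gf,\qquad
\ax{(AS)}\ \ (fg)h=f(gh),\qquad
\ax{(UN)}\ \ 1_{xa}f=f[x/a],
\]
where $(f,g,h)$ is any chain in \ax{(AS)}, and the factors meet at $a$ in the
other two laws.
\end{lem}

\begin{proof}
Since $\{x,\ast_{\{x\}}\}=\br a\{x,a\}$, taking $u=\br a f$ turns \ax{(CA2)} into
\ax{(UN)}. In \ax{(CA1)}, take $u=\br a f$, $p=\br b\br a g$ and $v=\br b h$.
Then
\[
\rho_L(p,u)=\br b(gf),\quad \rho_R(u,p)=\br b(fg),\quad
\rho_L(\bar p,v)=\br a(gh),\quad \rho_R(v,\bar p)=\br a(hg).
\]
The first equation becomes $(gf)h=(gh)f$, and, if \ax{(CO)} holds, each of the
six becomes \ax{(AS)}. It remains to derive \ax{(CO)} from the axioms. Let $f$
and $g$ meet at $a$, and let $b$ be fresh. By equivariance, \ax{(UN)}, and the
first equation for the chain $(f,1_{ab},g[b/a])$,
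\[
fg=f[b/a]\,g[b/a]=(1_{ba}f)\,g[b/a]=(1_{ab}\,g[b/a])\,f=gf.\qedhere
\]
\end{proof}

\subsection{The exchangeable-output definition}

\begin{definition}[\textsc{exchangeable-output, algebraic}]\label{defex}
A \emph{cyclic operad} is an operad $(T,\nu,\eta_1)$, with
$T(\emptyset)=\emptyset$, together with a morphism $D:\partial T\to\partial T$
such that
\begin{align*}
D\circ\partial\eta_1&=\partial\eta_1,\tag*{\ax{(D0)}}\\
D^2&=\id,\tag*{\ax{(D1)}}\\
(\partial D\circ\ex_T)^3&=\id,\tag*{\ax{(D2)}}\\
D\circ\nu_L&=\nu_L\circ((\ex_T\circ\partial D\circ\ex_T)\cdot\id),
  \tag*{\ax{(D3)}}\\
D\circ\nu_R&=\nu_R\circ\mathtt{c}\circ(D\cdot D),\tag*{\ax{(D4)}}
\end{align*}
where $\mathtt{c}$ swaps the two members of a pair.
\end{definition}

The morphisms $\nu_L$ and $\nu_R$ are called $\nu_3$ and $\nu_4$ in \cite{O17}.
The following lemma is the key step.

\begin{lem}\label{ex}
Let $T=\partial S$ and $D=\ex_S$. Then \ax{(D1)} and \ax{(D2)} hold. Moreover,
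for any $\nu$ and $\eta_1$ as in Lemma \ref{data},
\begin{itemize}
\item[a)] \ax{(D0)} holds if and only if the family of units is symmetric;
\item[b)] \ax{(D3)} holds if and only if $f\cdot_r g=f\cdot_s g$ whenever both
sides are defined;
\item[c)] \ax{(D4)} holds if and only if $f\cdot_r g=g\cdot_s f$ whenever both
sides are defined.
\end{itemize}
\end{lem}

\begin{proof}
The morphism $D$ swaps two brackets, whence \ax{(D1)}. On three brackets,
$\ex_T$ swaps the first two and $\partial D$ swaps the last two. Their composite
is a $3$-cycle, whence \ax{(D2)}, and $\ex_T\circ\partial D\circ\ex_T$ swaps the
first bracket with the last.

a) By \eqref{unit}, the two sides of \ax{(D0)} send $e$ to $\br x\br y1_{xy}$ and
to $\br x\br y1_{yx}$.

b) For $r\neq s$, the two sides of \ax{(D3)} send $(\br s\br a\br r f,\br a g)$
to
\[
D(\br s\br r(f\cdot_r g))=\br r\br s(f\cdot_r g)
\quad\text{and}\quad
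\nu_L(\br r\br a\br s f,\br a g)=\br r\br s(f\cdot_s g).
\]

c) The two sides of \ax{(D4)} send $(\br a\br r f,\br s\br a g)$ to
\[
D(\br s\br r(f\cdot_r g))=\br r\br s(f\cdot_r g)
\quad\text{and}\quad
\nu_R(\br a\br s g,\br r\br a f)=\br r\br s(g\cdot_s f).\qedhere
\]
\end{proof}

\section{The equivalence}

\subsection{Descent for species}

A \emph{descent datum} is a species $T$ with a morphism
$D:\partial T\to\partial T$ satisfying \ax{(D1)} and \ax{(D2)}. A morphism
$(T,D)\to(T',D')$ is a morphism $\psi:T\to T'$ with
$\partial\psi\circ D=D'\circ\partial\psi$.

\begin{lem}[Lamarche, see {\cite[Section 4.1]{O17}}]\label{descent}
The functor $S\mapsto(\partial S,\ex_S)$ is an equivalence from the category of
species with $S(\emptyset)=\emptyset$ to the category of descent data.
\end{lem}

\begin{proof}
Let $\psi:(\partial S,\ex_S)\to(\partial S',\ex_{S'})$ be a morphism. For each
entry $r$ of an $S$-structure $f$, define $\theta_r(f)$ by
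$\psi(\br r f)=\br r\theta_r(f)$. Evaluating
$\partial\psi\circ\ex=\ex\circ\partial\psi$ at $\br s\br r f$ gives
$\theta_s(f)=\theta_r(f)$. Since every $f$ has an entry, this common value
defines an equivariant map $\theta:S\to S'$, the only one with
$\partial\theta=\psi$. So the functor is fully faithful.

Now let $(T,D)$ be a descent datum. For $r,s\in A$, define
$t_{sr}:T(A-r)\to T(A-s)$ by $t_{rr}=\id$ and
\[
\br r\,t_{sr}u=D(\br s u)\qquad(r\neq s).
\]
Then $t_{rs}t_{sr}=\id$ by \ax{(D1)}. For distinct $q,r,s\in A$, three successive
applications of $\partial D\circ\ex_T$ give
\[
\br s\br q u\ \mapsto\ \br q\br r\,t_{sr}u\ \mapsto\
\br r\br s\,t_{qs}t_{sr}u\ \mapsto\ \br s\br q\,t_{rq}t_{qs}t_{sr}u,
\]
so $t_{rq}t_{qs}t_{sr}=\id$ by \ax{(D2)}. Hence $t_{qs}t_{sr}=t_{qr}$ for all
$q,r,s\in A$. Put $S(\emptyset)=\emptyset$ and, for $A\neq\emptyset$,
\[
S(A)=\Big\{(f_r)\in\prod_{r\in A}T(A-r)\ \Big|\
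t_{sr}f_r=f_s\text{ for all }r,s\in A\Big\}.
\]
This is a species, because the maps $t_{sr}$ are equivariant. Each projection
$f\mapsto f_r$ is a bijection, with inverse $u\mapsto(t_{sr}u)_{s\in A}$.
Therefore $\pi(\br r f)=f_r$ defines an isomorphism $\pi:\partial S\to T$. It is
an isomorphism of descent data, since
\[
D(\partial\pi(\br s\br r f))=D(\br s f_r)=\br r f_s
=\partial\pi(\ex(\br s\br r f)).\qedhere
\]
\end{proof}

\subsection{The main theorem}

Let $\COen$ and $\COex$ be the categories of cyclic operads in the sense of
Definitions \ref{defen} and \ref{defex}. Their morphisms are the morphisms of
species that commute with $\rho,\eta_2$ and with $\nu,\eta_1,D$, respectively.

\begin{thm}[Obradovi\'c]\label{main}
The categories $\COen$ and $\COex$ are equivalent.
\end{thm}

\begin{proof}
Fix a species $S$ all of whose structures have at least two entries. We first
match the entries-only structures on $S$ with the exchangeable-output structures
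on $\partial S$ that have $D=\ex_S$. Both are described by Lemmas \ref{op},
\ref{en} and \ref{ex}. The family of units is left unchanged in both directions.

\step{exchangeable-output $\Rightarrow$ entries-only}
If $f$ and $g$ meet at $a$, then $f$ has an entry $r\neq a$, and we put
$fg=f\cdot_r g$. By \ax{(D3)}, this does not depend on $r$. As $g$ also has an
entry $s\neq a$, \ax{(D4)} gives \ax{(CO)}. Erasing the roots in \ax{(SA)} and
\ax{(LU)} gives \ax{(AS)} and \ax{(UN)}. The units are symmetric by \ax{(D0)}.

\step{entries-only $\Rightarrow$ exchangeable-output}
Put $f\cdot_r g=fg$ for every $r$. Then \ax{(D3)} holds by construction,
\ax{(D4)} by \ax{(CO)}, and \ax{(D0)} by the symmetry of the units. The laws
\ax{(SA)} and \ax{(LU)} are \ax{(AS)} and \ax{(UN)}. So are \ax{(PA)} and
\ax{(RU)}, up to \ax{(CO)} and $1_{ax}=1_{xa}$.

\step{the equivalence of categories}
These two constructions only erase or insert a subscript, so they are mutually
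inverse. By the last claim of Lemma \ref{data}, a morphism of species
$\theta:S\to S'$ is a morphism of $\COen$ if and only if $\partial\theta$ is a
morphism of $\COex$. We thus have a functor $\partial:\COen\to\COex$, and it is
fully faithful by Lemma \ref{descent}.

Finally, let $(T,\nu,\eta_1,D)$ be an object of $\COex$. Lemma \ref{descent}
gives an isomorphism $(T,D)\simeq(\partial S,\ex_S)$ with
$S(\emptyset)=\emptyset$, and $S$ is empty on singletons because
$T(\emptyset)=\emptyset$. Transporting $\nu$ and $\eta_1$ along it yields an
isomorphic object, which lies in the image of $\partial$ by the correspondence
above. So $\partial$ is essentially surjective.
\end{proof}

\begin{rem}
Since $\rho_L(\br r\br a f,\br a g)=\br r(fg)$, the multiplication that we put on
$\partial S$ is $\nu=\rho_L\circ(\ex\cdot\id)$. Its unit is $\partial\eta_2$,
read through $\partial E_2\simeq E_1$. These are the formulas of
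\cite[Section 4.2]{O17}.
\end{rem}

The proof also shortens the list of axioms. The result may be compared with the
skeletal definition in \cite[Section 3.1]{HV02}, which has a single compatibility
law.

\begin{cor}
In Definition \ref{defex}, the laws \ax{(D0)} and \ax{(D3)}, the first equation
of \ax{[OA1]} and the second equation of \ax{[OA2]} can all be omitted.
\end{cor}

\begin{proof}
Assume the other axioms. By Lemma \ref{descent}, we may take
$(T,D)=(\partial S,\ex_S)$, with $S$ as in the proof of Theorem \ref{main}. In
the law $f\cdot_r g=g\cdot_s f$, a root $s$ always exists and the right-hand side
does not involve $r$. This gives \ax{(D3)}, and hence a product satisfying
\ax{(CO)}, \ax{(AS)} and \ax{(UN)}. The units are symmetric, because
$1_{yx}=1_{xa}1_{ya}=1_{ya}1_{xa}=1_{xy}$. The second step in the proof of
Theorem \ref{main} now gives all the axioms.
\end{proof}

\section*{Conclusion}

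The comparison consists in erasing a root twice. The laws \ax{(D1)} and
\ax{(D2)} erase it from the operations, and \ax{(D3)} erases it from their
composition, after which \ax{(D4)} is commutativity. The absence of constants
serves only to guarantee that a root can be chosen wherever one is needed.

\end{document}
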